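\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage{amssymb,amsthm,mathrsfs,enumerate}
\usepackage{hyperref}

\newtheorem{mainth}{Theorem}
\renewcommand{\themainth}{\Alph{mainth}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathsf E}
\newcommand{\Prob}{\mathsf P}
\newcommand{\cc}{\mathbf c}
\newcommand{\A}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\par\medskip\noindent\textsf{#1.}\ }
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[$L^p$-spaces of free group factors]{Factorisation in $L^p$-spaces of free group factors: primarity and maximal ideals}
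\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the non-commutative $L^p$-spaces of the free group factors are primary for every $p\in[1,\infty]$. In particular, the Fourier algebra of a countable non-abelian free group is a primary Banach space. More precisely, every operator on one of these spaces has a compression to an isometric, contractively complemented copy of the space that is arbitrarily close to a scalar. Hence the algebra of operators has a unique maximal ideal. The operators are not assumed to be completely bounded.

Free group factors have no finite-dimensional filtration. For $1<p<\infty$ we replace the usual block bases by circular elements built from a random walk on the group, and we pass from weak estimates to norm estimates by means of the free Hilbert transform.
\end{abstract}

\maketitle

\section{Introduction and main results}

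A Banach space $X$ is \emph{primary} if in every decomposition $X=Y\oplus Z$ one of the summands is isomorphic to $X$. That $L^p[0,1]$ is primary for $1\le p<\infty$ is a theorem of Enflo \cite{Maurey}; other proofs were given by Alspach, Enflo, and Odell \cite{AEO} for $p>1$ and by Enflo and Starbird \cite{ES} for $p=1$. It is natural to ask which non-commutative $L^p$-spaces share this property. Arazy \cite{Arazy} proved that the reflexive Schatten classes do, and Blower \cite{Blower} proved the same for $\mathscr B(\ell^2)$. We refer to the recent catalogue of Acuaviva and Kania \cite{AK} for the trace class and many further examples.

That catalogue contains no $L^p$-space, $p<\infty$, of a non-injective von Neumann algebra. The basic algebras of this kind are the free group factors $L\F_n$ ($2\le n\le\infty$), and $L^1(L\F_n)$ is the Fourier algebra $A(\F_n)$. To the best of our knowledge, the primarity of $L^p(L\F_n)$ was known only in the trivial case $p=2$ and for $p=\infty$. In the latter case it follows from Blower's theorem and Pisier's result \cite{Pisier} that $L\F_n$ is isomorphic to $\mathscr B(\ell^2)$ as a Banach space. Here we settle the problem for all $p$.

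Two features of $L\F_n$ stand in the way of the usual methods. As it is not injective, it is not generated by an increasing sequence of finite-dimensional subalgebras, so there is no Haar system or system of matrix units to be reproduced step by step. Moreover, by Ozawa's theorem \cite{Ozawa}, no copy of $L\F_2$ in $L\F_n$ commutes with a diffuse subalgebra. Thus one cannot separate blocks by multiplying them with an independent Rademacher sequence.

Let $\mathscr B(X)$ denote the algebra of bounded linear operators on $X$. We call $S\in\mathscr B(Y)$ a \emph{compression} of $T\in\mathscr B(X)$ if $S=ATB$ for some contractions $B\colon Y\to X$ and $A\colon X\to Y$ with $AB=I_Y$. Our first main result reads as follows.

\begin{mainth}\label{th:A}
Let $2\le n\le\infty$, $1\le p\le\infty$, and $X=L^p(L\F_n)$. For every $T\in\mathscr B(X)$ and $\eta>0$ there are a compression $S\in\mathscr B(X)$ of $T$ and a scalar $\lambda$ such that $\|S-\lambda I_X\|\le\eta$.
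\end{mainth}

\begin{proof}
Each of the groups $\F_n$ and $\F_\infty$ contains the other, so each of the corresponding $L^p$-spaces is isometric to a contractively complemented subspace of the other. It is therefore enough to treat $n=\infty$. This is done in Corollary~\ref{cor:reflexive} for $1<p<\infty$ and in Corollary~\ref{cor:endpoints} for $p\in\{1,\infty\}$.
\end{proof}

Following Dosev and Johnson \cite{DJ}, we put
\[
\mathscr M_X=\{T\in\mathscr B(X)\colon ATB\neq I_X\text{ for all }A,B\in\mathscr B(X)\}.
\]
This set contains every proper ideal of $\mathscr B(X)$, and it is itself an ideal as soon as it is closed under addition.

\begin{mainth}\label{th:B}
Let $2\le n\le\infty$, $1\le p\le\infty$, and $X=L^p(L\F_n)$.
\begin{enumerate}[\rm(i)]
\item For all $T\in\mathscr B(X)$ and $\eta>0$ there are $A,B\in\mathscr B(X)$ with $\|A\|\|B\|\le2+\eta$ such that $ATB=I_X$ or $A(I_X-T)B=I_X$.
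\item $\mathscr M_X$ is the unique maximal ideal of $\mathscr B(X)$.
\item $X$ is primary.
\end{enumerate}
\end{mainth}

\begin{proof}
In Theorem~\ref{th:A} we have $|\lambda|\ge1/2$ or $|1-\lambda|\ge1/2$, and $I_X-S$ is a compression of $I_X-T$. Inverting $S$ or $I_X-S$ gives (i). If $A(T_1+T_2)B=I_X$, then (i) applied to $AT_1B$ shows that $I_X$ factors through $T_1$ or through $T_2$. This proves (ii).

Let $P$ be a projection on $X$. By (i) we may assume that $APB=I_X$, and then $PB(X)$ is a complemented copy of $X$ in $P(X)$. Since $X\cong\ell^p(X)$ by Proposition~\ref{pro:sum}, Pe{\l}czy\'nski's decomposition method \cite{Pel} yields $P(X)\cong X$.
\end{proof}

Most of the work goes into the case $1<p<\infty$, which has three ingredients.
\begin{itemize}
\item We take a long random word in $\F_\infty$ and replace one of its rare letters by a circular element. On products that contain such elements, $T$ acts in the limit only on what precedes the first of them and on what follows the last (Section~\ref{sec:random}).
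\item We compress this limit to the algebra generated by $\sqrt{1-t^2}\,y+t\cc$, where $y$ is a circular element of $L\F_\infty$ and $\cc$ represents the limit of the random ones. For fixed $t>0$ these compressions lie in a norm-compact set (Section~\ref{sec:compact}).
\item Compactness lets us decrease $t$ from $1$ to $0$ at an arbitrarily small cost in norm (Section~\ref{sec:factor}).
\end{itemize}
The first ingredient rests on a quantitative form of the known fact that bounded bi-harmonic functions on a group are constant; see Kaimanovich \cite{Kai}, and Das and Peterson \cite{DP} for a version for operators on $L^2$. The second uses the free Hilbert transform of Mei and Ricard \cite{MR}. Rotating a free generator into a new free copy is an instance of Voiculescu's free Gaussian functor \cite{VDN}, and deformations of this type are familiar from the work of Popa \cite{Popa}. For $p\in\{1,\infty\}$ we use a much shorter disjointness argument, in the spirit of the excision of states \cite{AAP}.

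Section~\ref{sec:applications} extends the results to some related algebras.

\begin{mainth}\label{th:C}
Let $1\le p\le\infty$ and $X=L^p(P)$, where $P$ is
\begin{itemize}
\item an interpolated free group factor $L\F_r$ $(1<r\le\infty)$, or
\item the von Neumann algebra of a countable group with a non-abelian free subgroup of finite index, such as $\mathrm{SL}_2(\mathbb Z)$.
\end{itemize}
Then $X$ is primary and $\mathscr M_X$ is the unique maximal ideal of $\mathscr B(X)$.
\end{mainth}

\begin{proof}
Combine Theorem~\ref{th:B} with Corollary~\ref{cor:others}.
\end{proof}

\section{Preliminaries}

Scalars are complex. A \emph{tracial algebra} is a von Neumann algebra $P$ with a faithful normal tracial state $\tau$. For H\"older's inequality, duality, and interpolation in the spaces $L^p(P)$ we refer to \cite{PX}. We write $\|x\|$ for the operator norm of $x\in P$, $p'$ for the exponent conjugate to $p$, and $\langle x,y\rangle=\tau(y^*x)$.

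An \emph{embedding} $\theta\colon P\to Q$ is a unital trace-preserving normal $*$-homomorphism. It induces an isometry $L^p(P)\to L^p(Q)$. The conditional expectation onto its range gives a contraction $\theta^*\colon L^p(Q)\to L^p(P)$ with $\theta^*\theta=I$ and $\langle\theta^*x,y\rangle=\langle x,\theta y\rangle$.

For a discrete group $\Gamma$, we denote by $u_g$ ($g\in\Gamma$) the canonical unitaries of $L\Gamma$ and put $\widehat x(g)=\langle x,u_g\rangle$. The Hausdorff--Young inequality states that $\|\widehat x\|_{\ell^{s'}(\Gamma)}\le\|x\|_s$ for $1\le s\le2$.

\subsection{Circular systems}
The facts in this subsection are standard; see \cite{VDN}. An element is \emph{circular} if it equals $(s_1+is_2)/\sqrt2$ for free semicircular elements $s_1,s_2$ of variance one. It has norm $2$ and generates a copy of $L\F_2$. Let $N_d$ be the tracial algebra generated by $*$-free circular elements $\cc_1,\dots,\cc_d$; for $d=1$ we write $\cc=\cc_1$. The elements $\cc_\alpha^\eps$ ($1\le\alpha\le d$, $\eps\in\{1,*\}$) are called \emph{letters}. They form an orthonormal basis of a subspace $\mathcal H_d$ of $L^2(N_d)$.

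Given a tracial algebra $P$, let $\A_d(P)$ be the $*$-subalgebra of the free product $P*N_d$ generated by $P$ and the letters. As an inner product space, it is the algebraic orthogonal sum
\[
\A_d(P)=\bigoplus_{k\ge0}P\otimes(\mathcal H_d\otimes P)^{\otimes k}.
\]
Here $P$ acts on the outer legs, and $\xi\in\mathcal H_d$ acts by
\begin{equation}\label{eq:wick}
\begin{split}
\xi\cdot(w_0\otimes\xi_1\otimes w_1\otimes\dots\otimes w_k)
={}&1\otimes\xi\otimes w_0\otimes\xi_1\otimes\dots\otimes w_k\\
&+\tau(w_0)\tau(\xi\xi_1)\,w_1\otimes\xi_2\otimes\dots\otimes w_k,
\end{split}
\end{equation}
the last term being absent when $k=0$. Let $\xi_1,\dots,\xi_k$ be letters and let $w_0,\dots,w_k$ be contractions in $P$. We call $w_0\xi_1w_1\cdots\xi_kw_k$ a \emph{basic monomial} and $w_0\otimes\xi_1\otimes\dots\otimes\xi_k\otimes w_k$ a \emph{basic tensor}, both of \emph{degree} $k$. We shall use the following consequences of \eqref{eq:wick}.
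\begin{enumerate}[\rm(F1)]
\item If consecutive letters have different subscripts, then the basic tensor equals the corresponding monomial.
\item A basic monomial of degree $k$ is a sum of at most $2^k$ basic tensors of degree at most $k$, and vice versa. In particular, basic tensors of degree $k$ have norm at most $4^k$.
\item If the scalar matrix $(v_{\alpha\gamma})$ has orthonormal rows, then the substitution $\cc_\alpha\mapsto\sum_\gamma v_{\alpha\gamma}\cc_\gamma$ defines an embedding. It acts on tensors leg by leg.
\item $\A_d(P)$ is the algebraic free product of $P$ with the free $*$-algebra on $d$ generators. Hence arbitrary elements may be substituted for the $\cc_\alpha$.
\item If $u,v\in P$ are unitaries, then $u\cc v$ is circular and $*$-free from $P$. Indeed, the $P$-valued moments of $z=u\cc v$ are determined by the conditional expectations of $z^{\eps}wz^{\eps'}$ ($w\in P$) onto $P$, and these do not depend on $u,v$.
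\end{enumerate}
For $P=\C$, the tensor products of letters are called \emph{words}. Together with the empty word $1$, they span $\A_d(\C)$ and form an orthonormal basis of $L^2(N_d)$.

\subsection{The free Hilbert transform}
We need the following case of the theorem of Mei and Ricard \cite{MR} on amalgamated free products.

\begin{thm}\label{thm:MR}
Let $P_0,P_1,P_2$ be tracial algebras and let
\[
P=P_0*P_1*P_2=(P_0*P_1)*_{P_0}(P_0*P_2).
\]
Consider the reduced products that have a factor outside $P_0$ and whose first such factor lies in $P_1$. For $1<s<\infty$, the orthogonal projection of $L^2(P)$ onto their closed span is bounded on $L^s(P)$ by a constant depending only on $s$.
\end{thm}

\section{Random circular elements}\label{sec:random}

Let $H=\F_2$, let $H_1,H_2,\dots$ be copies of $H$, and put
\[
\Gamma=H_1*H_2*\cdots\cong\F_\infty,\qquad M=L\Gamma,\qquad M_m=L(H_1*\dots*H_m).
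\]
The copies of $a\in H$ and $x\in LH$ in the $i$th factor are denoted by $a^{(i)}$ and $x^{(i)}$.

Throughout Sections~\ref{sec:random} and~\ref{sec:reflexive} we fix $1<p<\infty$ and $T\in\mathscr B(L^p(M))$ with $\|T\|\le1$. We put $q=\max(p,p')$ and $T(g,g')=\langle Tu_g,u_{g'}\rangle$. The Hausdorff--Young inequality, applied to $Tu_g$ and $T^*u_{g'}$, gives
\begin{equation}\label{eq:HY}
\sup_g\sum_{g'}|T(g,g')|^q\le1,\qquad \sup_{g'}\sum_{g}|T(g,g')|^q\le1.
\end{equation}

\subsection{A marked random walk}
Let $\Phi$ be the distribution function of the semicircle law on $[-2,2]$ and put $\varphi(e^{i\vartheta})=\Phi^{-1}(|\vartheta|/\pi)$ for $|\vartheta|\le\pi$. The function $\varphi$ is H\"older continuous of order $2/3$, so its Fourier series converges absolutely by Bernstein's theorem. Its first Fourier coefficient is non-zero by monotonicity. If $b_1,b_2$ are the generators of $H$, then
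\[
c=\bigl(\varphi(u_{b_1})+i\varphi(u_{b_2})\bigr)/\sqrt2\in LH
\]
is circular and $\sum_a|\widehat c(a)|<\infty$. Moreover, $\sigma(a)=|\widehat c(a)|^2$ is a symmetric probability measure on $H$. Its support generates $H$ and does not contain the identity.

A \emph{step} is a pair $(I,A)$ of independent random variables, where the \emph{index} $I\in\{1,2,\dots\}$ satisfies $\Prob(I\ge i)=i^{-1/2}$ and $A$ has law $\sigma$. The law $\mu$ of $A^{(I)}$ is symmetric and its support generates $\Gamma$. Put
\[
\nu_n=\frac1n\sum_{\ell=n+1}^{2n}\mu^{*\ell}.
\]
Since $\Gamma$ is not amenable, Kesten's theorem \cite{Kesten} implies that $\max_g\nu_n(g)\to0$.

The next lemma says that a long random word absorbs a shorter one, together with any fixed element placed between them.

\begin{lem}\label{lem:absorb}
For each $g\in\Gamma$ there is a constant $C_g$ such that for all $m,n$, both $\nu_m*\delta_g*\nu_n$ and $\nu_n*\delta_g*\nu_m$ are within $C_g(m^{-1/2}+m/n)$ of $\nu_n$ in $\ell^1(\Gamma)$.
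\end{lem}

\begin{proof}
Choose $s\ge1$ with $\gamma=\mu^{*s}(g)>0$. We may assume that $n\ge2m+s$, for otherwise the estimate is trivial. Let $f\colon\Gamma\to[-1,1]$ and $n<\ell\le2n$. Let $(S_i)$ be the random walk with step law $\mu$, and put $f_i(x)=\sum_yf(xy)\mu^{*(\ell-i)}(y)$. Then $(f_i(S_i))_{i\le\ell}$ is a martingale bounded by $1$, whence
\[
\gamma\sum_{i=0}^{\ell-s}\E|f_{i+s}(S_ig)-f_i(S_i)|^2\le\sum_{i=0}^{\ell-s}\E|f_{i+s}(S_{i+s})-f_i(S_i)|^2\le s.
\]
As $f$ is arbitrary, the Cauchy--Schwarz inequality yields
\[
\Bigl\|\frac1m\sum_{i=m+1}^{2m}\mu^{*i}*\delta_g*\mu^{*(\ell-i-s)}-\mu^{*\ell}\Bigr\|_{\ell^1}\le\Bigl(\frac{s}{\gamma m}\Bigr)^{1/2}.
\]
Now average over $\ell$. For fixed $i$, the average of $\mu^{*(\ell-i-s)}$ is within $2(2m+s)/n$ of $\nu_n$, and the first assertion follows. For the second one, apply the first to $g^{-1}$ and take inverses.
\end{proof}

\begin{dfn}
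A \emph{sample of scale $n$} consists of a length $\ell$, uniform on $\{n+1,\dots,2n\}$, steps $(I_r,A_r)$ for $1\le r\le\ell$, and a phase $\zeta$, uniform on the unit circle, all chosen independently. Its \emph{product} is $G=A_1^{(I_1)}\cdots A_\ell^{(I_\ell)}$, which has law $\nu_n$.

A position $r$ is \emph{eligible} if $I_r\ge n$ and the index $I_r$ occurs at no other position of the sample. If there are eligible positions, we choose one of them, $\rho$, uniformly at random and call the sample \emph{marked}. We then write $G=BA_\rho^{(I_\rho)}B'$, where $B$ and $B'$ are the products of the steps before and after $\rho$, and put
\[
G[a]=Ba^{(I_\rho)}B'\quad(a\in H),\qquad
z=\zeta\,u_Bc^{(I_\rho)}u_{B'}=\zeta\sum_a\widehat c(a)u_{G[a]}.
\]
For an unmarked sample we put $z=0$.
\end{dfn}

The number of positions with $I_r\ge n$ dominates a binomial variable of mean $\sqrt n$. Since $\Prob(I=i)\le\frac12i^{-3/2}$, the expected number of these positions that are not eligible is at most $4n^2\sum_{i\ge n}\Prob(I=i)^2\le2$. Hence
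\begin{equation}\label{eq:eligible}
\text{the number of eligible positions tends to $\infty$ in probability as $n\to\infty$.}
\end{equation}
Eligibility depends only on the indices. Therefore, for a marked sample,
\begin{equation}\label{eq:slot}
\text{$A_\rho$ has law $\sigma$ conditionally on $\rho$ and all the remaining data.}
\end{equation}
The elements $B,B'$ do not involve the factor $H_{I_\rho}$. By (F5), the element $z$ of a marked sample is thus circular and $*$-free from $M_{n-1}$.

We now fix independent samples of scales $n_1<n_2<\cdots$, with products $G_j$ and elements $z_j$. Call the $j$th sample \emph{fresh} if it is marked and all indices in the earlier samples are smaller than $n_j$. By a diagonal argument, the scales can be chosen so that
\begin{itemize}
\item $n_{j-1}/n_j\to0$,
\item the probability that the $j$th sample is fresh tends to $1$, and
\item the following limit exists for all $a,b,a',b'\in M$:
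\begin{equation}\label{eq:h}
h(a,b,a',b')=\lim_{j\to\infty}\E\langle T(au_{G_j}b),a'u_{G_j}b'\rangle.
\end{equation}
\end{itemize}
For the last item it suffices to consider canonical unitaries. Indeed, by Kaplansky's theorem every element of $M$ is the $L^q$-limit of a bounded sequence in the group algebra, and H\"older's inequality makes the resulting approximation uniform in $j$.

If $J$ is a finite set such that the $j$th sample is fresh and $n_j>m$ for all $j\in J$, then by induction
\begin{equation}\label{eq:free}
\text{$(z_j)_{j\in J}$ is a $*$-free circular family that is $*$-free from $M_m$.}
\end{equation}

\subsection{Annihilation of off-diagonal terms}

\begin{lem}\label{lem:multilinear}
Fix $k,k'\ge0$, elements $w_0,\dots,w_k,w'_0,\dots,w'_{k'}\in M$, and tuples $\eps\in\{1,*\}^k$ and $\eps'\in\{1,*\}^{k'}$. For injective tuples $\mathbf j=(j_1,\dots,j_k)$ and $\mathbf j'=(j'_1,\dots,j'_{k'})$ put
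\[
x=w_0z_{j_1}^{\eps_1}w_1\cdots z_{j_k}^{\eps_k}w_k,\qquad
x'=w'_0z_{j'_1}^{\eps'_1}w'_1\cdots z_{j'_{k'}}^{\eps'_{k'}}w'_{k'}.
\]
As the least entry of the two tuples tends to infinity, the following assertions hold.
\begin{enumerate}[\rm(i)]
\item If $\mathbf j$ and $\mathbf j'$ have different ranges, then $\E|\langle Tx,x'\rangle|\to0$.
\item If they have the same range but $(\mathbf j,\eps)\ne(\mathbf j',\eps')$, then $\E\langle Tx,x'\rangle\to0$.
\item If $(\mathbf j,\eps)=(\mathbf j',\eps')$ and $k\ge1$, then
\[
\E\langle Tx,x'\rangle\to h(w_0,w_k,w'_0,w'_k)\prod_{0<r<k}\langle w_r,w'_r\rangle.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Since $\|z_j\|\le2$, we may assume as above that $w_r=u_{g_r}$ and $w'_r=u_{g'_r}$. For $g\in\Gamma$ write $g^*=g^{-1}$. If one of the samples involved is unmarked, then $\langle Tx,x'\rangle=0$. In Steps 1 and 2 all expectations are taken over the event that they are all marked. On this event we expand each $z_j$ in its Fourier series. This expresses $\langle Tx,x'\rangle$ as a product of phases times a linear combination of the numbers $T(X[\mathbf a],X'[\mathbf a'])$, where
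\[
X[\mathbf a]=g_0G_{j_1}[a_{j_1}]^{\eps_1}g_1\cdots G_{j_k}[a_{j_k}]^{\eps_k}g_k,
\]
$X'[\mathbf a']$ is defined likewise, and all $a_j,a'_j$ lie in the support of $\sigma$. The coefficients are products of Fourier coefficients of $c$ and their conjugates. They are absolutely summable, so we may treat the terms one at a time.

\step{Step 1: a sample that occurs on one side only}
Suppose that $j$ occurs in $\mathbf j'$ but not in $\mathbf j$. Condition on all other samples. Then $X[\mathbf a]$ is fixed, and $X'[\mathbf a']$ is an injective function of $G_j[a'_j]$. By \eqref{eq:slot}, the latter takes each value with probability at most $\delta_j=\sigma(a'_j)^{-1}\max_g\nu_{n_j}(g)$. By \eqref{eq:HY} and H\"older's inequality,
\[
\E|T(X[\mathbf a],X'[\mathbf a'])|\le\delta_j^{1/q}\to0.
\]
The opposite case follows from the other half of \eqref{eq:HY}. This proves (i).

\step{Step 2: a change at a marked position}
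From now on the two ranges are equal and non-empty. If some $z_j$ carries different exponents in $x$ and $x'$, then integration over its phase gives $\E\langle Tx,x'\rangle=0$. Assume that this does not happen, so that the phases cancel.

Consider a term with $a_j\neq a'_j$ for some $j$, and let $\rho$ be the mark of the $j$th sample. By \eqref{eq:slot},
\[
\E|T(X[\mathbf a],X'[\mathbf a'])|=\sigma(a_j)^{-1}\,\E\bigl(1_{\{A_\rho=a_j\}}|T(X[\mathbf a],X'[\mathbf a'])|\bigr).
\]
Condition on everything except $\rho$, and let $R$ be the number of eligible positions of the $j$th sample. When $A_\rho=a_j$ we have $G_j[a_j]=G_j$, so $X[\mathbf a]$ is the same for all such $\rho$. In contrast, two such positions $\rho\ne\rho'$ give different values of $G_j[a'_j]$: the retraction of $\Gamma$ onto $H_{I_\rho}\cong H$ sends the first to $a'_j$ and the second to $a_j$. They therefore give different values of $X'[\mathbf a']$. By \eqref{eq:HY}, the conditional expectation is at most $R^{-1/q}$. The term tends to zero by \eqref{eq:eligible}.

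The remaining terms have $\mathbf a=\mathbf a'$ and coefficients $\prod_j\sigma(a_j)$. By \eqref{eq:slot} once more,
\[
\E\langle Tx,x'\rangle=\E\,T(X,X')+o(1),
\]
where
\[
X=g_0Y_1g_1\cdots Y_kg_k,\qquad X'=g'_0Y_{\pi(1)}g'_1\cdots Y_{\pi(k)}g'_k,\qquad Y_r=G_{j_r}^{\eps_r},
\]
and the permutation $\pi$ is given by $j'_r=j_{\pi(r)}$. The restriction to marked samples may now be dropped. The $Y_r$ are independent, and $Y_r$ has law $\nu_{n_{j_r}}$ by symmetry.

\step{Step 3: the diagonal term}
Suppose that $\pi$ is the identity and that $g_r=g'_r$ for $0<r<k$. Apply Lemma~\ref{lem:absorb} $k-1$ times to $Y_1g_1\cdots g_{k-1}Y_k$, each time absorbing the factor of the smallest scale into a neighbour. The law of this product is then within $o(1)$ of $\nu_{n_j}$, where $j=\max_rj_r$. By \eqref{eq:h}, $\E\,T(X,X')\to h(w_0,w_k,w'_0,w'_k)$.

\step{Step 4: moving a junction}
In all other cases there is $0<r<k$ such that, in the formal expression for $X'$, the symbol $Y_r$ is not followed by $g_rY_{r+1}$. It remains to prove that then $\E|T(X,X')|\to0$.

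Write $g=g_r$ and fix $R\in\mathbb N$ and $\delta>0$. Let $Z_1,\dots,Z_R$ be the products of further independent samples, of fixed scales $m_1<\dots<m_R$ to be specified. For $0\le s\le R$ put
\[
Y_r^{(s)}=Y_r(gZ_1)\cdots(gZ_s),\qquad Y_{r+1}^{(s)}=(Z_{s+1}g)\cdots(Z_Rg)Y_{r+1}.
\]
Let $X_s,X'_s$ be obtained from $X,X'$ by substituting these for $Y_r,Y_{r+1}$. The product $Y_r^{(s)}gY_{r+1}^{(s)}$ does not depend on $s$, so $X_s=X_0$. For each $s$ the two new variables are independent of each other and of the remaining $Y_i$. By Lemma~\ref{lem:absorb}, the law of $(X_0,X'_s)$ is within $RC_gm_1^{-1/2}+o(1)$ of the law of $(X,X')$.

Regard the $Y_i$ and $Z_i$ for a moment as free variables, and write $Z_0=Y_r$. Each variable occurs in $X'_s$ exactly once, with exponent one. Let $s<s'$. In $X'_{s'}$ the variable $Z_s$ is followed by $gZ_{s+1}$, whereas in $X'_s$ it is not, by the choice of $r$. Thus $X'_0,\dots,X'_R$ are distinct elements of $\Gamma_0*\F_{k+R}$, where $\Gamma_0$ is generated by all $g_i$ and $g'_i$.

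Now order the actual samples by scale. Choose $m_1,\dots,m_R$ successively so large that $RC_gm_1^{-1/2}\le\delta$ and that the following event has probability at least $1-\delta-o(1)$: every sample is marked, and its marked index exceeds all indices in $\Gamma_0$ and in the preceding samples. If $\Lambda$ is the free product of all factors other than $H_i$, if $B,B'\in\Lambda$, and if $a\in H_i$ is not the identity, then $BaB'$ has infinite order and is free from $\Lambda$. Hence on this event the evaluation map $\Gamma_0*\F_{k+R}\to\Gamma$ is injective, and the $X'_s$ are distinct in $\Gamma$. Using \eqref{eq:HY}, we obtain
\[
\E|T(X,X')|\le\E\,\frac1{R+1}\sum_{s=0}^R|T(X_0,X'_s)|+\delta+o(1)\le(R+1)^{-1/q}+2\delta+o(1).
\]
As $R$ and $\delta$ were arbitrary, (ii) and (iii) follow.
\end{proof}

\subsection{The limit form}
We define a sesquilinear form $\beta$ on $\A_d(M)$ as follows. For $x=w_0\otimes\xi_1\otimes\dots\otimes w_k$ and $x'=w'_0\otimes\xi'_1\otimes\dots\otimes w'_{k'}$, let
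\begin{equation}\label{eq:beta}
\beta(x,x')=\begin{cases}
0,&k\ne k',\\
\langle Tw_0,w'_0\rangle,&k=k'=0,\\
\displaystyle h(w_0,w_k,w'_0,w'_k)\prod_{r=1}^k\langle\xi_r,\xi'_r\rangle\prod_{r=1}^{k-1}\langle w_r,w'_r\rangle,&k=k'\ge1.
\end{cases}
\end{equation}
The embeddings in (F3) preserve $\beta$.

Given disjoint sets $J_1,\dots,J_d\subset\mathbb N$ of the same finite size $K$, put $J=\bigcup_\alpha J_\alpha$. Let $\phi\colon\A_d(M)\to M$ be the random $*$-homomorphism that fixes $M$ and satisfies
\[
\phi(\cc_\alpha)=K^{-1/2}\sum_{j\in J_\alpha}z_j .
\]

\begin{lem}\label{lem:limit}
For every $k$ there is a constant $C_k>0$ such that, for all $m,d,K$ and all basic monomials $x,x'\in\A_d(M_m)$ of degree at most $k$,
\begin{equation}\label{eq:limit}
\limsup_{\min J\to\infty}\E\bigl|\langle T\phi x,\phi x'\rangle-\beta(x,x')\bigr|\le C_kK^{-1/q}.
\end{equation}
Consequently,
\begin{equation}\label{eq:bounded}
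|\beta(x,x')|\le\|x\|_p\|x'\|_{p'}\qquad(x,x'\in\A_d(M_m)).
\end{equation}
\end{lem}

\begin{proof}
By (F2), we may prove \eqref{eq:limit} for basic tensors instead, say of degrees $k$ and $k'$. Implicit constants depend only on these degrees. Let $\Omega$ be the event that all samples in $J$ are fresh. For fixed $K$ the integrand is bounded and $\Prob(\Omega)\to1$, so the complement of $\Omega$ is negligible.

Let $x=w_0\otimes\cc_{\alpha_1}^{\eps_1}\otimes\dots\otimes\cc_{\alpha_k}^{\eps_k}\otimes w_k$ and put
\[
x^\circ=K^{-k/2}\sum_{\mathbf j}w_0z_{j_1}^{\eps_1}w_1\cdots z_{j_k}^{\eps_k}w_k,
\]
where $\mathbf j$ runs over the injective tuples in $J_{\alpha_1}\times\dots\times J_{\alpha_k}$. On $\Omega$, for large $\min J$, we may use \eqref{eq:free} and (F3) to write $\phi x$ as $K^{-k/2}$ times a sum of $K^k$ orthogonal basic tensors in the letters $z_j,z_j^*$. By (F1), the injective tuples contribute $x^\circ$. Hence $\|\phi x-x^\circ\|_2^2\le k^2/K$.

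Moreover, $\|\phi x\|\le4^k$ and, for $k\ge1$, $\|x^\circ\|\le(2k)^k$ on $\Omega$. To see the latter, colour the elements of $J$ independently and uniformly with $k$ colours. Let $D_r$ be $K^{-1/2}$ times the sum of $z_j$ over the $j\in J_{\alpha_r}$ of colour $r$. Then $\|D_r\|\le2$, and $k^{-k}x^\circ$ is the average of $w_0D_1^{\eps_1}w_1\cdots D_k^{\eps_k}w_k$ over all colourings. By H\"older's inequality, $\|\phi x-x^\circ\|_q=O(K^{-1/q})$ on $\Omega$. The same holds for $x'$.

It remains to examine $\langle Tx^\circ,x'^\circ\rangle$. By Lemma~\ref{lem:multilinear}(i), the pairs $(\mathbf j,\mathbf j')$ with different ranges may be discarded. This settles the case $k\neq k'$, and the case $k=k'=0$ is trivial. If $k=k'\ge1$, we are left with $O(K^k)$ terms of size $O(K^{-k})$. Two terms with disjoint ranges are independent, so each term is correlated with only $O(K^{k-1})$ others. The sum therefore has variance $O(1/K)$. By Lemma~\ref{lem:multilinear}(ii) and (iii), its expectation is $\beta(x,x')+O(1/K)+o(1)$. Since $q\ge2$, this proves \eqref{eq:limit}.

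On $\Omega$, for large $\min J$, the map $\phi$ extends from $\A_d(M_m)$ to an embedding of $M_m*N_d$. Thus $|\langle T\phi x,\phi x'\rangle|\le\|x\|_p\|x'\|_{p'}$ there. Expanding $x,x'$ into basic monomials and letting $K\to\infty$ gives \eqref{eq:bounded}.
\end{proof}

The next proposition allows us to replace one abstract circular element by an element of $M$ while keeping another one abstract. For $D\in M$, let $\psi_D\colon\A_2(M)\to\A_1(M)$ be the $*$-homomorphism that fixes $M$ and satisfies $\psi_D(\cc_1)=D$ and $\psi_D(\cc_2)=\cc$.

\begin{pro}\label{pro:replace}
Let $\mathcal F\subset\A_2(M_m)$ be finite and $\eta>0$. There are $m'\ge m$ and a circular element $D\in M_{m'}$, $*$-free from $M_m$, such that
\[
|\beta(\psi_Dx,\psi_Dx')-\beta(x,x')|\le\eta\qquad(x,x'\in\mathcal F).
\]
\end{pro}

\begin{proof}
We may assume that $\mathcal F$ consists of basic monomials of degree at most $k$. Take intervals $J_1<J_2$ of size $K$, with $\min J_1$ large. Let $D=K^{-1/2}\sum_{j\in J_1}z_j$, and let $\Omega$ be the event that all samples in $J_1$ are fresh. On $\Omega$, the element $D$ is circular, is $*$-free from $M_m$, and lies in some $M_{m'}$. Furthermore, $2^{-k}\psi_Dx$ is a basic monomial of $\A_1(M_{m'})$ for each $x\in\mathcal F$.

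Let $\phi$ and $\phi_2$ be the homomorphisms associated with the pair $(J_1,J_2)$ and with $J_2$ alone, so that $\phi=\phi_2\psi_D$. Condition on the samples up to $\max J_1$ and apply \eqref{eq:limit} to $\phi_2$. The integrands are bounded, so Fatou's lemma gives
\[
\limsup_{\min J_2\to\infty}\E\,1_\Omega\bigl|\langle T\phi x,\phi x'\rangle-\beta(\psi_Dx,\psi_Dx')\bigr|\le4^kC_kK^{-1/q}.
\]
Compare this with \eqref{eq:limit} for $\phi$. If $\min J_1$ is large enough, then $\Prob(\Omega)\ge1/2$ and
\[
\E\,1_\Omega\sum_{x,x'\in\mathcal F}\bigl|\beta(\psi_Dx,\psi_Dx')-\beta(x,x')\bigr|\le|\mathcal F|^2(4^k+2)C_kK^{-1/q}.
\]
For large $K$, some outcome in $\Omega$ provides the required element.
\end{proof}

\section{Factorisation of the identity for \texorpdfstring{$1<p<\infty$}{1<p<infinity}}\label{sec:reflexive}

Let $y\in\bigcup_mM_m$ be circular and let $0\le t\le1$. The element $\sqrt{1-t^2}\,y+t\cc$ is circular, so it is the image of $\cc$ under an embedding $\theta_{y,t}\colon N_1\to M*N_1$. By \eqref{eq:bounded}, the formula
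\[
\langle T_{y,t}x,x'\rangle=\beta(\theta_{y,t}x,\theta_{y,t}x')\qquad(x,x'\in\A_1(\C))
\]
defines a contraction $T_{y,t}$ on $L^p(N_1)$. The operator $T_{y,0}$ is a compression of $T$. At the other end, \eqref{eq:beta} gives
\begin{equation}\label{eq:start}
T_{y,1}x=\lambda x+\lambda_0\tau(x)1,\qquad\text{where }\lambda=h(1,1,1,1)\text{ and }\lambda_0=\langle T1,1\rangle-\lambda.
\end{equation}

\subsection{Compactness}\label{sec:compact}
Every word $v\in\A_2(\C)$ is uniquely a concatenation
\begin{equation}\label{eq:word}
v=v_0\otimes\cc_2^{\eps_1}\otimes v_1\otimes\dots\otimes\cc_2^{\eps_k}\otimes v_k,
\end{equation}
where the $v_r$ are possibly empty words in $\cc_1,\cc_1^*$. Writing $|\cdot|$ for length, put $\kappa(v)=|v_0|$ if $k=0$, and $\kappa(v)=|v_0|+|v_k|$ if $k\ge1$. Let $\Pi_n$ be the orthogonal projection of $\A_2(\C)$ onto the span of the words with $\kappa(v)=n$. Finally, let $V_t\colon N_1\to N_2$ be the embedding with $V_t\cc=\sqrt{1-t^2}\,\cc_1+t\cc_2$.

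\begin{lem}\label{lem:approx}
Let $0<t\le1$, $1<s<\infty$, and $\eta>0$. There is a finite linear combination $Q$ of the maps $\Pi_n$ such that
\[
\|V_tx-QV_tx\|_s\le\eta\|x\|_s\qquad(x\in\A_1(\C)).
\]
\end{lem}

\begin{proof}
Define $P_rv=r^{\kappa(v)}v$ for $r\in\C$ and every word $v$. We write $\|\cdot\|_{s\to s}$ for operator norms between $L^s$-spaces.

\step{Step 1: a uniform bound}
We claim that $\sup_{0\le r\le1}\|P_r\|_{s\to s}<\infty$ for every $1<s<\infty$. In $N_3$ consider the $*$-free circular generators
\[
\mathbf g=\sqrt r\,\cc_1+\sqrt{1-r}\,\cc_3,\qquad\cc_2,\qquad\sqrt{1-r}\,\cc_1-\sqrt r\,\cc_3 .
\]
Let $e$, $e_1$, $e_2$ be the orthogonal projections of $\mathcal H_3$ onto the spans of $\{\mathbf g,\mathbf g^*\}$, $\{\cc_1,\cc_1^*\}$, $\{\cc_2,\cc_2^*\}$, respectively. Apply Theorem~\ref{thm:MR} to the algebras generated by the three generators, in the above order. The resulting projection acts on $\mathcal H_3^{\otimes m}$ as
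\[
\sum_{n=0}^{m-1}e^{\otimes n}\otimes e_2\otimes I^{\otimes(m-n-1)}.
\]
Compressing it to $L^s(N_2)$ replaces $e$ by $re_1$. We obtain a map, bounded uniformly in $r$, that multiplies the word \eqref{eq:word} by $r^{|v_0|}$ if $k\ge1$ and annihilates it if $k=0$. Conjugation by $x\mapsto x^*$ gives the corresponding map with $r^{|v_k|}$. The conditional expectation onto the algebra generated by $\mathbf g$, compressed in the same way, multiplies the word by $r^{|v_0|}$ if $k=0$ and annihilates it otherwise. Since $P_r$ is the product of the first two maps plus the third one, the claim follows.

Choose $1<s_1<\infty$ and $0\le\gamma<1$ with $1/s=(1-\gamma)/2+\gamma/s_1$. We shall use the interpolation inequality $\|R\|_{s\to s}\le\|R\|_{2\to2}^{1-\gamma}\|R\|_{s_1\to s_1}^{\gamma}$.

\step{Step 2: approximation of $V_t$ by $P_rV_t$}
Let $v\in\A_1(\C)$ be a word of length $m$. Then
\[
V_tv=\sum_{S\subseteq\{1,\dots,m\}}t^{|S|}(1-t^2)^{(m-|S|)/2}\,v_S,
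\]
where $v_S$ has subscript $2$ at the positions in $S$ and subscript $1$ elsewhere. Distinct pairs $(v,S)$ give distinct words. The squared coefficients form the law of a random set that contains each position independently with probability $t^2$. Under this law the mean of $\kappa(v_S)$ is at most $2t^{-2}$. Since $(1-r^\kappa)^2\le(1-r)\kappa$ for $0\le r\le1$, we get
\[
\|V_t-P_rV_t\|_{2\to2}^2\le2(1-r)t^{-2}.
\]
By Step 1 and interpolation, there is $0<r_0<1$ with $\|V_t-P_{r_0}V_t\|_{s\to s}\le\eta/2$.

\step{Step 3: approximation of $P_{r_0}$}
Let $A_m$ be the Fourier coefficients, computed word by word, of the even function $\vartheta\mapsto P_{r_0(1+\cos\vartheta)/2}$. By Step 1 they are uniformly bounded on $L^{s_1}(N_2)$. As $r_0<1$, the function has a bounded analytic extension to a strip with values in $\mathscr B(L^2(N_2))$, so $\|A_m\|_{2\to2}$ decays exponentially. By interpolation, so does $\|A_m\|_{s\to s}$.

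Consequently, the Chebyshev series of $r\mapsto P_r$ on $[0,r_0]$ converges in $\mathscr B(L^s(N_2))$, uniformly on the interior of an ellipse around that interval. Evaluating on words shows that the Taylor coefficients of its sum at $0$ are the maps $\Pi_n$. In particular, these maps are bounded on $L^s(N_2)$. A functional on $\mathscr B(L^s(N_2))$ that annihilates all $\Pi_n$ also annihilates $P_{r_0}$, by the identity theorem. By the Hahn--Banach theorem, some finite linear combination $Q$ of the $\Pi_n$ satisfies $\|P_{r_0}-Q\|_{s\to s}\le\eta/2$.
\end{proof}

\begin{pro}\label{pro:compact}
Fix $0<t\le1$. The operators $T_{y,t}$, where $y$ ranges over the circular elements of $\bigcup_mM_m$, form a relatively norm-compact subset of $\mathscr B(L^p(N_1))$.
\end{pro}

\begin{proof}
The restriction of $\psi_y$ to $\A_2(\C)$ extends to an embedding of $N_2$, and $\theta_{y,t}=\psi_yV_t$. Given $\eta>0$, take $Q$ and $Q'$ from Lemma~\ref{lem:approx} for $s=p$ and $s=p'$. Suppose that they involve only $\Pi_0,\dots,\Pi_L$. By \eqref{eq:bounded}, the formula
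\[
\langle S_yx,x'\rangle=\beta(\psi_yQV_tx,\psi_yQ'V_tx')\qquad(x,x'\in\A_1(\C))
\]
defines an operator on $L^p(N_1)$ with $\|S_y-T_{y,t}\|\le\eta(2+\eta)$.

The map $\psi_y$ sends the word \eqref{eq:word} to $\psi_yv_0\otimes\cc^{\eps_1}\otimes\psi_yv_1\otimes\dots\otimes\psi_yv_k$, and it preserves inner products. Let $v,v'$ be words with $\kappa(v),\kappa(v')\le L$. By \eqref{eq:beta}, the value $\beta(\psi_yv,\psi_yv')$ is either zero or one of the numbers
\[
\langle T\psi_ya,\psi_ya'\rangle,\qquad h(\psi_ya,\psi_yb,\psi_ya',\psi_yb'),
\]
where $a,b,a',b'$ are words in $\cc_1,\cc_1^*$ of length at most $L$. Which of these expressions occurs depends on $v,v'$ but not on $y$. Thus $S_y$ depends linearly on a fixed finite list of scalars, and the $S_y$ form a bounded subset of a finite-dimensional space. As $\eta$ is arbitrary, the set of all $T_{y,t}$ is totally bounded.
\end{proof}

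\subsection{Factorisation of the identity}\label{sec:factor}

\begin{thm}\label{thm:reflexive}
For every $\eta>0$ there is an embedding $\theta\colon N_1\to M$ such that, with the scalars from \eqref{eq:start},
\[
\|\theta^*T\theta x-\lambda x-\lambda_0\tau(x)1\|_p\le\eta\|x\|_p\qquad(x\in L^p(N_1)).
\]
\end{thm}

\begin{cor}\label{cor:reflexive}
Theorem~\ref{th:A} holds for $n=\infty$ and $1<p<\infty$.
\end{cor}

\begin{proof}[Proof of Corollary~\ref{cor:reflexive}]
We may assume that $\|T\|\le1$. Identify $N_1$ with $L\F_2$. Realise $\Gamma$ as a proper subgroup of $\F_2$, let $\iota\colon M\to N_1$ be the corresponding embedding, and pick $g\in\F_2\setminus\Gamma$. The contractions $Bx=u_g\iota(x)$ and $Ax=\iota^*(u_g^*x)$ satisfy $AB=I$ and $\tau\circ B=0$. Hence the compression $A\theta^*T\theta B$ is within $\eta$ of $\lambda I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reflexive}]
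We first decrease the parameter once and then iterate.

\step{Decreasing the parameter}
Let $y\in M_m$ be circular, $0<t'<t\le1$, and $\delta>0$. We claim that there are circular elements $D,y'\in\bigcup_{l}M_{l}$ such that
\begin{equation}\label{eq:step}
\sqrt{1-t'^2}\,y'=\sqrt{1-t^2}\,y+\sqrt{t^2-t'^2}\,D\qquad\text{and}\qquad\|T_{y',t'}-T_{y,t}\|\le\delta.
\end{equation}
Let $\chi\colon\A_1(\C)\to\A_2(M_m)$ be given by
\[
\chi(\cc)=\sqrt{1-t^2}\,y+\sqrt{t^2-t'^2}\,\cc_1+t'\cc_2 .
\]
This map is $\theta_{y,t}$ followed by an embedding as in (F3), so $\beta(\chi x,\chi x')=\langle T_{y,t}x,x'\rangle$. The space $\A_1(\C)$ has countable dimension. Proposition~\ref{pro:replace} therefore provides circular elements $D_i\in\bigcup_lM_l$, each $*$-free from $M_m$, such that
\[
\beta(\psi_{D_i}\chi x,\psi_{D_i}\chi x')\to\langle T_{y,t}x,x'\rangle\qquad(x,x'\in\A_1(\C)).
\]
Define $y'_i$ by the first formula in \eqref{eq:step} with $D=D_i$. By (F3) it is circular, and $\psi_{D_i}\chi=\theta_{y'_i,t'}$. Hence the contractions $T_{y'_i,t'}$ converge to $T_{y,t}$ in the weak operator topology. By Proposition~\ref{pro:compact} they converge in norm, and the claim follows.

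\step{Conclusion of the proof}
Put $t_j=2^{-j}$ and $y_0=c^{(1)}$. By repeated use of \eqref{eq:step}, we obtain circular elements $y_j$ such that for all $j\ge0$
\[
\|T_{y_{j+1},t_{j+1}}-T_{y_j,t_j}\|\le2^{-j-1}\eta,\qquad
\Bigl\|\sqrt{1-t_{j+1}^2}\,y_{j+1}-\sqrt{1-t_j^2}\,y_j\Bigr\|\le2t_j .
\]
Thus $T_{y_j,t_j}$ converges in norm to an operator $S$ with $\|S-T_{y_0,1}\|\le\eta$, and $y_j$ converges in norm to a circular element $y\in M$. Let $\theta\colon N_1\to M$ be the embedding with $\theta(\cc)=y$.

For $x\in\A_1(\C)$, both $\theta_{y_j,t_j}x$ and $\theta_{y_j,0}x$ converge to $\theta x$ in the operator norm. By \eqref{eq:bounded} and \eqref{eq:beta}, for $x,x'\in\A_1(\C)$,
\[
\langle Sx,x'\rangle=\lim_j\beta(\theta_{y_j,0}x,\theta_{y_j,0}x')=\lim_j\langle T\theta_{y_j,0}x,\theta_{y_j,0}x'\rangle=\langle T\theta x,\theta x'\rangle .
\]
So $S=\theta^*T\theta$, and \eqref{eq:start} completes the proof.
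\end{proof}

\section{Factorisation of the identity for \texorpdfstring{$p=1$ and $p=\infty$}{p=1 and p=infinity}}

Theorem~\ref{thm:MR} is not available at the end-points, but there it suffices to pass to a small corner. We use Voiculescu's theorem \cite{Voi} that $eMe\cong M$ for $M=L\F_\infty$ and every non-zero projection $e$ of rational trace.

\begin{lem}\label{lem:corner}
Let $P$ be a $\mathrm{II}_1$ factor, $S\in\mathscr B(P)$, and $\eta>0$. There are non-zero projections $e,f\in P$ of the same rational trace and a scalar $\lambda$ such that
\[
\|eS(x)f-\lambda x\|\le\eta\|x\|\qquad(x\in ePf).
\]
\end{lem}

\begin{cor}\label{cor:endpoints}
Theorem~\ref{th:A} holds for $n=\infty$ and $p\in\{1,\infty\}$.
\end{cor}

\begin{proof}[Proof of Corollary~\ref{cor:endpoints}]
Apply Lemma~\ref{lem:corner} to $P=M$, with $S=T$ if $p=\infty$ and $S=T^*$ if $p=1$. The map $x\mapsto exf$ is a contractive projection onto $eL^p(M)f$. This space is isometric to $L^p(eMe)$, and hence to $L^p(M)$. Since $eMf$ is the dual of $eL^1(M)f$, in both cases the corresponding compression of $T$ is within $\eta$ of a scalar.
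\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:corner}]
Put $\delta=\eta/24$. Call a pair $(e,f)$ of non-zero projections \emph{left good} if $\|e'S(x)\|\le\delta\|x\|$ for all projections $e'\le e$ and all $x\in(e-e')Pf$. This property passes to smaller pairs.

We claim that every pair $(e_0,f_0)$ of non-zero projections dominates a left good pair. Suppose not. Choose $K>\|S\|^2\delta^{-2}$ and mutually orthogonal non-zero projections $f_1,\dots,f_K\le f_0$. Given $e_{k-1}$, the pair $(e_{k-1},f_k)$ is not left good. So there are $e'\le e_{k-1}$ and $x_k\in(e_{k-1}-e')Pf_k$ with $\|x_k\|=1$ and $\|e'S(x_k)\|>\delta$. Let $e_k\le e'$ be the spectral projection of $e'S(x_k)S(x_k)^*e'$ for the interval $(\delta^2,\infty)$; it is non-zero.

The elements $x_k$ have orthogonal left supports and orthogonal right supports, so $\|\sum_k\pm x_k\|=1$. Averaging over the signs gives $\sum_kS(x_k)S(x_k)^*\le\|S\|^2$. Multiplying by $e_K$ on both sides, we get $K\delta^2\le\|S\|^2$, a contradiction.

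The same argument applies with left and right interchanged. Hence there is a pair $(e,f)$ that is good on both sides. Shrinking it, we may assume that $\tau(e)=\tau(f)$ is rational. Put $S_0(x)=eS(x)f$ for $x\in ePf$. For a projection $e'\le e$,
\[
\|e'S_0(x)-S_0(e'x)\|=\|e'S_0((e-e')x)-(e-e')S_0(e'x)\|\le2\delta\|x\|.
\]
Positive contractions lie in the closed convex hull of the projections. Therefore, for all contractions $a\in ePe$ and $b\in fPf$,
\begin{equation}\label{eq:module}
\|aS_0(x)-S_0(ax)\|\le8\delta\|x\|,\qquad\|S_0(x)b-S_0(xb)\|\le8\delta\|x\|.
\end{equation}

Choose $v\in P$ with $vv^*=e$ and $v^*v=f$, and put $w=S_0(v)v^*\in ePe$. Writing $x=v(v^*x)$, we see from \eqref{eq:module} that $\|S_0(x)-wx\|\le8\delta\|x\|$. For a unitary $u\in ePe$, the element $S_0(uv)$ is thus within $8\delta$ of both $wuv$ and $uS_0(v)=uwv$. Hence $\|uw-wu\|\le16\delta$. By Dixmier's averaging theorem in the factor $ePe$, there is a scalar $\lambda$ with $\|w-\lambda e\|\le16\delta$. Consequently, $\|S_0(x)-\lambda x\|\le24\delta\|x\|$.
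\end{proof}

\section{Further applications}\label{sec:applications}

We first record the standard consequence of Voiculescu's theorem that was used in the proof of Theorem~\ref{th:B}. As before, $M=L\F_\infty$.

\begin{pro}\label{pro:sum}
Let $1\le p\le\infty$, and let $P$ be a tracial algebra such that $P$ and $M$ embed into each other. Then $L^p(P)\cong L^p(M)\cong\ell^p(L^p(M))$. In particular, this applies to $P=L\F_n$ for $2\le n\le\infty$.
\end{pro}

\begin{proof}
Let $X=L^p(M)$ and choose mutually orthogonal projections $e_k\in M$ with $\tau(e_k)=2^{-k}$ ($k\ge1$). The $L^p$-space of the subalgebra $\bigoplus_ke_kMe_k$ is complemented in $X$ and isometric to $\ell^p(X)$. Hence, for some space $Y$,
\[
X\cong\ell^p(X)\oplus Y\cong\ell^p(X)\oplus\ell^p(X)\oplus Y\cong\ell^p(X)\oplus X\cong\ell^p(X).
\]
Each of $X$ and $L^p(P)$ is isomorphic to a complemented subspace of the other, so the decomposition method gives $L^p(P)\cong X$.
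\end{proof}

\begin{cor}\label{cor:others}
If $P$ is one of the algebras in Theorem~\ref{th:C}, then $L^p(P)\cong L^p(M)$ for all $1\le p\le\infty$.
\end{cor}

\begin{proof}
For $1<r<\infty$, the factor $L\F_r$ is an amplification of $L\F_2$ \cite{Dyk,Rad94}, and all amplifications of $M$ are isomorphic to $M$ \cite{Rad92}. By amplifying the embeddings between $L\F_2$ and $M$, we see that Proposition~\ref{pro:sum} applies to $L\F_r$.

Now let $\Lambda$ be a non-abelian free subgroup of finite index $k$ in a countable group $G$, and let $E$ be the conditional expectation onto $L\Lambda$. The projections $x\mapsto u_gE(u_g^*x)$, with $g$ ranging over coset representatives, decompose $L^p(LG)$ into $k$ copies of $L^p(L\Lambda)$. By Proposition~\ref{pro:sum}, this sum is isomorphic to $L^p(M)$.
\end{proof}

\end{document}
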